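\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title{A short proof that typical measures have a linear lower spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb R}
\def\H{\mathcal H}
\def\E{\mathcal E}
\def\R{\mathcal R}
\def\D{\mathcal D}
\def\B{\mathcal B}
\def\U{\mathcal U}
\def\pk{\mathcal P(K)}
\def\dimh{\dim_{\mathcal H}}
\def\dloc{\underline{\dim}_{\rm loc}(\mu;x)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Bayart's theorem on the lower singularity spectrum of a typical measure on a compact subset of $\RR^d$. The increasing family of subsets on which the theorem rests is obtained from one explicit recursion on dyadic cubes.
\end{abstract}

\maketitle

\section{Introduction}
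Let $K$ be a nonempty compact subset of $\RR^d$ and let $\pk$ be the space of Borel probability measures on $K$, with the weak topology. To $\mu\in\pk$ and $x\in K$ one attaches the \emph{lower local dimension}
$$\dloc=\liminf_{r\to0}\frac{\log\mu\big(B(x,r)\big)}{\log r}.$$
For $\alpha\geq0$, its sublevel sets and level sets are written
\begin{align*}
\E_-(\mu;\alpha)&=\{x\in K;\ \dloc\leq\alpha\},\\
E_-(\mu;\alpha)&=\{x\in K;\ \dloc=\alpha\}.
\end{align*}
Both have Hausdorff dimension at most $\alpha$, so the \emph{lower singularity spectrum} $\alpha\mapsto\dimh\big(E_-(\mu;\alpha)\big)$ never exceeds the identity.

Z. Buczolich and S. Seuret \cite{BS10} discovered that, when $K=[0,1]^d$, this bound is attained on the whole of $[0,d]$ by a \emph{typical} measure, that is, by every measure in some dense $G_\delta$ subset of $\pk$. Self-similar sets were considered by M. Ben Abid \cite{BA12}, and F. Bayart \cite[Theorem 1.1]{Bay13} removed every assumption on $K$. His theorem is the subject of this note.

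\begin{theorem}[Bayart]\label{THMMAIN}
A typical $\mu\in\pk$ has the following property: for every $\alpha\geq0$ such that $\H^\alpha(K)>0$,
$$\dimh\big(E_-(\mu;\alpha)\big)=\alpha\quad\textrm{and}\quad\H^\alpha\big(E_-(\mu;\alpha)\big)>0.$$
\end{theorem}

Here $\H^\alpha$ is the $\alpha$-dimensional Hausdorff measure. The statement covers all $\alpha\in[0,\dimh(K))$, and also the endpoint $\alpha=\dimh(K)$ when $K$ has positive measure in its dimension. The second conclusion is not part of Bayart's statement, but his proof gives it and he uses it to study prevalent measures.

\smallskip

A category argument can only handle countably many exponents. To reach all of them, Bayart constructs compact sets $E_\alpha\subset K$ which \emph{increase} with $\alpha$ and satisfy $0<\H^\alpha(E_\alpha)<+\infty$. This is the hard part of his proof. Adapting a method of A.~S. Besicovitch \cite{Bes52}, he repeatedly slices dyadic cubes by hyperplanes, placed so that a net measure takes an exact value. This needs a continuity lemma, which is only available when the hyperplanes are negligible. The other exponents are treated by an induction on $d$, in which several families are glued together. The measure of the limit sets is then estimated by referring to the proof of Besicovitch's theorem in \cite[Theorem 5.4]{Fal85}.

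We keep Bayart's plan and replace this construction. We never slice a cube. Each cube has a budget, from which its children are served in a fixed order, and we discard the cubes which receive nothing. A child which cannot be served in full just passes its reduced budget on to its own children. The whole construction is formula (\ref{EQBUDGET}) below, and each required property follows from it in a few lines. There is no continuity lemma, no induction on $d$ and no separate treatment of the endpoint. Neither Besicovitch's theorem nor Frostman's lemma is used.

\smallskip

Several ingredients have a history. Thinning a set while preserving its net content is Besicovitch's idea, and always retaining the initial part of a cube, in order to get monotonicity in $\alpha$, is Bayart's. Sending mass down the dyadic tree is familiar from the max-flow min-cut proof of Frostman's lemma (see \cite[Chapter 3]{BP17}). O. Ivrii and T. Vu \cite[Theorem 3.1]{IV26} keep the support of such a mass small by filling at most one child partially, as we do; they work with one gauge and a full binary tree of cubes meeting a continuum. Let us also mention that E. Gruner and J. Reimann \cite{GR26} prove Besicovitch's theorem, for one exponent, by a category argument, and that R. Balka, M. Elekes and V. Kiss \cite{BEK21} use fractal percolation to produce compact families of subsets with prescribed dimensions.

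\smallskip

Section 2 fixes the notation and recalls some standard facts. The sets $E_\alpha$ are built in Section 3, and Theorem \ref{THMMAIN} is deduced in Section 4.

\section{Preliminaries}
Theorem \ref{THMMAIN} is not affected by a homothety, a translation or a change of norm. We therefore use the supremum norm and assume that $K\subset Q=[0,1)^d$. The ball $B(x,r)$ is open, $|A|$ is the diameter of $A$, and $t^+=\max(t,0)$. As usual, $\H^\alpha_\delta(A)$ is the infimum of $\sum_i|U_i|^\alpha$ over the countable covers of $A$ by sets of diameter at most $\delta$.

\subsection{Measures on $K$}
The space $\pk$ is compact and metrizable, so Baire's theorem applies to it. For every open set $U$, the map $\mu\mapsto\mu(U)$ is lower semicontinuous on $\pk$ (see \cite[Chapter II]{Par67} for both facts). The upper bound for the spectrum is classical, and we recall its proof.

\begin{lemma}\label{LEMUPPER}
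For all $\mu\in\pk$ and $\alpha\geq0$, $\dimh\big(\E_-(\mu;\alpha)\big)\leq\alpha$.
\end{lemma}
\begin{proof}
Let $\beta>\alpha$ and $\delta>0$. Each point of $\E_-(\mu;\alpha)$ is the center of a closed ball with radius $r<\delta$ and mass at least $r^\beta$. By the $5r$-covering theorem \cite[Theorem 2.1]{Mat95}, there is a countable disjoint family of these balls which covers $\E_-(\mu;\alpha)$ once the radii $r_i$ are multiplied by $5$. Since $\sum_ir_i^\beta\leq1$, letting $\delta\to0$ gives $\H^\beta\big(\E_-(\mu;\alpha)\big)\leq10^\beta$.
\end{proof}

\subsection{Net content}
By a \emph{cube} we always mean a half-open dyadic subcube of $Q$ \emph{which meets $K$}. Let $\D_n$ be the set of cubes of side $2^{-n}$. The \emph{children} of $I\in\D_n$ are the cubes of $\D_{n+1}$ contained in $I$. We list them as $I_1,\dots,I_p$ (where $p\geq 1$ depends on $I$), in an order fixed once and for all.

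For $\alpha\geq0$ and $A\subset Q$, we set
$$c_\alpha(A)=\inf\sum_{J\in\mathcal J}|J|^\alpha,$$
where $\mathcal J$ runs over the \emph{finite} families of cubes covering $K\cap A$. The set function $c_\alpha$ is monotone and finitely subadditive. If $\alpha>0$ and $\H^\alpha(K)>0$, then $c_\alpha(Q)>0$, since a cover with a small sum consists of small cubes.

When $A$ is contained in a cube $I$, we may restrict the infimum to subcubes of $I$, because a larger cube can be replaced by $I$. A cover of $K\cap I$ by subcubes either uses $I$ itself or splits into covers of the sets $K\cap I_j$. Hence
\begin{equation}\label{EQCONTENT}
c_\alpha(I)=\min\Big(|I|^\alpha,\ \sum_{j=1}^pc_\alpha(I_j)\Big).
\end{equation}
Moreover, $c_\alpha(I)/|I|^\alpha$ is an infimum of sums $\sum_J(|J|/|I|)^\alpha$ with $|J|\leq|I|$, so that
\begin{equation}\label{EQSCALING}
\alpha\mapsto c_\alpha(I)/|I|^\alpha\textrm{ is nonincreasing.}
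\end{equation}

\section{Increasing sets with prescribed dimension}
This section gives the new proof of the following statement, which contains \cite[Theorem 3.1]{Bay13}.

\begin{theorem}\label{THMSETS}
There are nonempty compact sets $E_\alpha\subset K$, $\alpha\geq0$, such that
\begin{itemize}
\item[\bf(A)] $E_\alpha\subset E_\beta$ whenever $\alpha\leq\beta$;
\item[\bf(B)] $\H^\alpha(E_\alpha)<+\infty$ whenever $\alpha>0$;
\item[\bf(C)] $\H^\alpha(E_\alpha)>0$ whenever $\H^\alpha(K)>0$.
\end{itemize}
\end{theorem}

\begin{proof}
We define the \emph{budget} of a cube by $b_\alpha(Q)=1$ and, for the children of a cube $I$, by
\begin{equation}\label{EQBUDGET}
b_\alpha(I_j)=\min\bigg(|I_j|^\alpha,\ \Big(b_\alpha(I)-\sum_{i<j}c_\alpha(I_i)\Big)^+\bigg).
\end{equation}
A cube is \emph{kept} (for the exponent $\alpha$) if its budget is positive. We set
$$K_n^\alpha=K\cap\bigcup\{I\in\D_n;\ b_\alpha(I)>0\},\qquad E_\alpha=\bigcap_{n\geq0}\overline{K_n^\alpha}.$$
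The parent and the first child of a kept cube are kept. Thus the sets $K_n^\alpha$ are nonempty and decrease with $n$, and $E_\alpha$ is a nonempty compact subset of $K$. In particular, {\bf(C)} holds for $\alpha=0$.

\medskip
\noindent\emph{Proof of} {\bf(A)}. Dividing (\ref{EQBUDGET}) by $|I_j|^\alpha$, we get
$$\frac{b_\alpha(I_j)}{|I_j|^\alpha}=\min\bigg(1,\ \Big(2^\alpha\,\frac{b_\alpha(I)}{|I|^\alpha}-\sum_{i<j}\frac{c_\alpha(I_i)}{|I_i|^\alpha}\Big)^+\bigg).$$
By (\ref{EQSCALING}) and induction on the generation, $\alpha\mapsto b_\alpha(I)/|I|^\alpha$ is nondecreasing for every cube $I$. A cube kept for $\alpha$ is therefore kept for every $\beta\geq\alpha$, which gives {\bf(A)}.

\medskip
From now on we fix $\alpha>0$ and write $b$, $c$, $K_n$ for $b_\alpha$, $c_\alpha$, $K_n^\alpha$. Both remaining properties come from the \emph{mass}
$$m(I)=\min\big(b(I),c(I)\big).$$
It satisfies $0\leq m(I)\leq|I|^\alpha$ and $m(Q)=c(Q)$, and it vanishes on the cubes which are not kept. Given a cube $I$, let $\sigma_j=c(I_1)+\dots+c(I_j)$, with $\sigma_0=0$. Since $c(I_j)\leq|I_j|^\alpha$, we have
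\begin{equation}\label{EQMASS}
m(I_j)=\min\big(c(I_j),(b(I)-\sigma_{j-1})^+\big)=\min\big(b(I),\sigma_j\big)-\min\big(b(I),\sigma_{j-1}\big).
\end{equation}
We sum over $j$, and use (\ref{EQCONTENT}) together with $b(I)\leq|I|^\alpha$, to see that $m$ is additive:
\begin{equation}\label{EQADD}
\sum_{j=1}^pm(I_j)=\min\big(b(I),\sigma_p\big)=\min\big(b(I),|I|^\alpha,\sigma_p\big)=m(I).
\end{equation}

\medskip
\noindent\emph{Proof of} {\bf(B)}. Fix $n$. We claim that every kept cube $I\in\D_l$ with $l\leq n$ satisfies
\begin{equation}\label{EQCLAIM}
c(K_n\cap I)\leq m(I)+2^{-n\alpha}.
\end{equation}
We argue by downward induction on $l$. For $l=n$, it suffices to cover $I$ by itself. Let $l<n$ and let $I_k$ be the last kept child of $I$. Then $\sigma_{k-1}<b(I)$, so (\ref{EQMASS}) gives $m(I_j)=c(I_j)$ for all $j<k$. The children after $I_k$ do not meet $K_n$. Applying the induction hypothesis to $I_k$, we obtain
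$$c(K_n\cap I)\leq\sum_{j<k}c(I_j)+c(K_n\cap I_k)\leq\sum_{j\leq k}m(I_j)+2^{-n\alpha},$$
and (\ref{EQCLAIM}) follows from (\ref{EQADD}).

Now cover $K_n\cap I$ by finitely many subcubes of $I$, for each kept $I\in\D_l$. The closures of all these cubes cover $\overline{K_n}$, hence $E_\alpha$. By (\ref{EQCLAIM}) and (\ref{EQADD}),
$$\H^\alpha_{2^{-l}}(E_\alpha)\leq\sum_{I\in\D_l}\big(m(I)+2^{-n\alpha}\big)\leq c(Q)+2^{ld}\,2^{-n\alpha}.$$
Letting first $n$ and then $l$ tend to infinity, we get $\H^\alpha(E_\alpha)\leq c(Q)\leq1$.

\medskip
\noindent\emph{Proof of} {\bf(C)}. This is the usual mass distribution argument. Since $\H^\alpha$ may be computed with open covers and $E_\alpha$ is compact, it is enough to consider a finite cover of $E_\alpha$ by open sets $U_i$ with $0<|U_i|\leq1$. By compactness again, we may choose $n$ so large that the $U_i$ cover $\overline{K_n}$ and that $2^{-n}\leq\min_i|U_i|$. Each $U_i$ meets at most $2^d$ cubes $J$ with $|U_i|\leq|J|<2|U_i|$. Let $\mathcal J$ be the family of all the cubes obtained in this way. It covers $K_n$, so every kept cube of $\D_n$ meets a member of $\mathcal J$, and is then contained in it. By (\ref{EQADD}),
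$$c(Q)=\sum_{I\in\D_n,\ I\textrm{ kept}}m(I)\leq\sum_{J\in\mathcal J}m(J)\leq\sum_{J\in\mathcal J}|J|^\alpha\leq2^{d+\alpha}\sum_i|U_i|^\alpha.$$
Hence $\H^\alpha(E_\alpha)\geq2^{-d-\alpha}c(Q)$, which is positive if $\H^\alpha(K)>0$.
\end{proof}

\section{Typical measures}
The rest of the argument follows \cite[Section 4]{Bay13}, which in turn draws on \cite{BS10}. The first step is shortened by working with open balls, so that no metric on $\pk$ is needed.

\subsection{At a single level}
\begin{proposition}\label{PROPLEVEL}
Let $\beta>0$ and let $E\subset K$ be a compact set with $\H^\beta(E)=0$. Then $E\subset\E_-(\mu;\beta)$ for a typical $\mu\in\pk$.
\end{proposition}
\begin{proof}
For each $n\geq2$, we cover $E$ by a finite family $\B_n$ of open balls $B=B(x_B,r_B)$, centered in $E$, such that $t_n=\sum_{B\in\B_n}r_B^\beta<1/n$. By lower semicontinuity, the set
$$\U_n=\big\{\mu\in\pk;\ \mu(B)>r_B^\beta\textrm{ for all }B\in\B_n\big\}$$
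is open. Every $\nu\in\pk$ is the limit of the measures
$$(1-2t_n)\nu+2\sum_{B\in\B_n}r_B^\beta\,\delta_{x_B}\in\U_n.$$
Hence $\bigcap_{l\geq2}\bigcup_{n\geq l}\U_n$ is a dense $G_\delta$ set. Let $\mu$ belong to it and let $x\in E$. For each of the infinitely many $n$ with $\mu\in\U_n$, we pick $B\in\B_n$ containing $x$. Then $\mu\big(B(x,2r_B)\big)\geq\mu(B)>r_B^\beta$ and $r_B<n^{-1/\beta}$. It follows that $\dloc\leq\beta$.
\end{proof}

\subsection{At all levels}
\begin{proof}[Proof of Theorem \ref{THMMAIN}]
Let $(E_\alpha)$ be given by Theorem \ref{THMSETS}. For each pair of rational numbers $0<\gamma<\beta$, property {\bf(B)} implies $\H^\beta(E_\gamma)=0$. By Proposition \ref{PROPLEVEL} and Baire's theorem, there is a dense $G_\delta$ set $\R\subset\pk$ such that $E_\gamma\subset\E_-(\mu;\beta)$ for all these pairs and all $\mu\in\R$.

Let $\mu\in\R$ and let $\alpha\geq0$ satisfy $\H^\alpha(K)>0$. By {\bf(A)}, we have $E_\alpha\subset E_\gamma\subset\E_-(\mu;\beta)$ for all rational $\gamma,\beta$ with $\alpha<\gamma<\beta$. Therefore $\dloc\leq\alpha$ for every $x\in E_\alpha$. On the other hand, the set where $\dloc<\alpha$ is the union of the sets $\E_-(\mu;q)$ over the rational numbers $q\in[0,\alpha)$ (it is empty if $\alpha=0$). By Lemma \ref{LEMUPPER}, it is $\H^\alpha$-null. Using {\bf(C)}, we conclude that
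$$\H^\alpha\big(E_-(\mu;\alpha)\big)\geq\H^\alpha(E_\alpha)>0.$$
Thus $\dimh\big(E_-(\mu;\alpha)\big)\geq\alpha$, and Lemma \ref{LEMUPPER} gives the reverse inequality.
\end{proof}

\end{document}
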